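\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Universal Shape Replication With Single-Tile Junk\\ Via Signal-Passing Tiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alseth, Hader and Patitz gave one set of signal-passing tiles that replicates every finite 3-dimensional shape, without scaling, from input assemblies with uniform surfaces. Their replicator leaves junk assemblies of up to four tiles. We reduce the junk size to one, the least possible value for a construction that discards anything. The model, the temperature and the kind of input are unchanged. Given finitely many inputs and a polynomial supply of free tiles, every assembly sequence stops. When it does, each input has been replaced by two copies of its shape, and every other tile that was used up is a singleton. The construction does not elect a leader on the input. It builds free-floating traps that an input can reach only by entering completely, and it enlarges them only on evidence that a larger input exists.
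\end{abstract}

\section{Introduction}

In the \emph{shape replication} problem, a self-assembling system is given assemblies of unknown shapes. It must produce more assemblies of those shapes, and otherwise only bounded-size \emph{junk}. Tiles can learn about an input only by binding to it, so the problem requires a model in which bonds can be broken.

Abel et al.~\cite{Abel} introduced the problem in a staged model with dissolvable tiles, and Chalk et al.~\cite{Chalk} studied it with repulsive glues. Both treat classes of planar shapes. Kari and Simjour~\cite{KS} replicate convex shapes with tiles that carry computing devices. In the Signal-passing Tile Assembly Model (STAM) of Padilla et al.~\cite{Padilla}, Hendricks, Patitz and Rogers~\cite{HPR} replicate hole-free planar shapes at scale 2. Alseth, Hader and Patitz first reached three dimensions at scale 2, using annotated inputs and flexible bonds~\cite{AHP21}. They then replicated all shapes at scale 1 from uniformly covered inputs~\cite{AHP}, in the STAM with rotating tiles (STAM$^R$). That construction works at temperature 2 and has junk size 4. To our knowledge the bound has not been improved.

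We obtain junk size 1 in the same setting. The usual definition of junk concerns only terminal assemblies, so we also show that no large waste survives in non-terminal form. A finite experiment ends with the copies, single tiles, and leftover reagents of two or three tiles that are as usable as when they formed. At temperature 2 some preformed reagent is unavoidable, because a single tile meets a box in at most one face.

There are two difficulties. The first is that signals are asynchronous, so a discarded tile can drift away before its glues have turned off. We detach every piece across one strength-1 bond that is deliberately left on. The piece can then leave only after all its other bonds are gone.

The second is that a uniform surface lets work begin in many places at once. We let each exposed face of an input start one independent \emph{builder}, which floats away and builds a \emph{trap} with a bent neck. A rigid object can reach the inside of the trap only by passing wholly through the neck. A single attachment therefore gives one builder sole possession of one input. To find out whether its trap is too small, a builder releases two-footed \emph{rulers} that can attach only to large inputs. A builder that has read an input knows how many other builders that input starts, and sends out that many signals to stop.

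Several ingredients come from earlier work. Taking a shape apart and rebuilding it slice by slice with temporary filler is from~\cite{AHP}, as are corner gadgets and sequential signaling. Our sign convention for glues develops their ``careful dissolving''. Detecting a detachment by the arrival of another tile appears in~\cite{HPR}. Computing by copying a row and discarding the old one appears in~\cite{DKM}, and selection by geometric fit in~\cite{Fu}. The proof below does not depend on any of these results. Like that of~\cite{AHP}, our construction is theoretical: its tiles have many signals, and it uses a great deal of fuel.

Section~\ref{sec:defs} gives the model and the basic gadgets. Section~\ref{sec:rep} states and proves the main theorem. Section~\ref{sec:beyond} describes extensions and what remains open.

\section{Definitions}\label{sec:defs}

\subsection{The STAM$^R$ model}

We follow~\cite{AHP}. A \emph{tile} is a unit cube, free to rotate, whose faces carry \emph{glues}. A glue has a label, a strength, and a state that is \texttt{latent}, \texttt{on} or \texttt{off}. When a glue first binds it may fire \emph{signals}, each ordering a glue of the same tile on or off. The only possible changes are from \texttt{latent} to \texttt{on} and from either of these to \texttt{off}. A bond joins facing, complementary glues that are both on.

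A system is a multiset of \emph{supertiles} (also called assemblies) with a temperature $\tau$. An \emph{assembly sequence} takes the following steps in any order.
\begin{enumerate}
\item Two supertiles, starting far apart, move rigidly without overlapping and form bonds of total strength at least $\tau$.
\item A further bond forms within a supertile.
\item A fired signal takes effect.
\item A supertile splits along a cut of strength less than $\tau$.
\end{enumerate}
We use the last rule as defined in~\cite{AHP}, where it has no geometric side condition. A producible supertile is \emph{terminal} if no step applies to it, alone or with another producible supertile.

A \emph{shape} is a finite, nonempty, connected subset of $\mathbb Z^3$, up to rotation and translation. The \emph{neighborhood} of a cell of a shape is the pattern of its neighbors in the shape, up to rotation.

\begin{definition}
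An assembly is \emph{uniformly covered} if all its exposed faces have the same strength-1 glue on, and cells with the same neighborhood hold tiles of the same type.
\end{definition}

\begin{definition}\label{def:rep}
A tileset $R$ is a \emph{universal shape replicator} with junk size $c$ if the following holds for every finite nonempty set $S$ of shapes. Start with infinitely many input assemblies of each shape in $S$ and infinitely many copies of each tile of $R$. Then the number of terminal assemblies of each shape in $S$, and the total number of assemblies of that shape, grow without limit. Every other terminal assembly has at most $c$ tiles, and no assembly grows without bound.
\end{definition}

\begin{definition}
A replicator \emph{finitely completes} if, for every finite collection of inputs, some finite number of copies of each tile guarantees that every maximal assembly sequence produces terminal assemblies of all the input shapes.\footnote{Definition 1 of~\cite{AHP} is worded with one common count for inputs and free tiles, which would allow only $|R|$ free tiles per input. Their proof bounds the number of tiles needed for each input, and that is the property we use.}
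\end{definition}

The glue states of an input are part of its description. Free copies of the tile types from which inputs are made have all their glues latent, and so do nothing.

\subsection{Gadgets and Tools}\label{sec:tools}

Throughout, $\tau=2$. A glue is \emph{weak} or \emph{strong} according as its strength is 1 or 2. Glues are weak unless stated otherwise. Complementary glues are written $x^+$ and $x^-$. A supertile \emph{shows} a glue if the glue is on and faces a vacant cell. To \emph{set} a glue on or off is to fire the signal for that change, which may take effect arbitrarily late.

\paragraph{Programs.}
A \emph{program} is a finite automaton whose \emph{token} sits on a tile. Tiles that can carry a token are \emph{workers}. A token together with the workers it controls is a \emph{machine}. On entering a state $q$, the token sets some glues of its tile on or off. It then halts or does one of the following.
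\begin{itemize}
\item It \emph{waits for} a glue on some face. The glue is set on, and its binding fires the signals of the next state.
\item It \emph{moves} through a face, by setting on a strong glue $m_q^+$ there. Every face of every worker has $m_q^-$ on. The binding sets $m_q^+$ off and fires the signals of the next state on the other tile. That state may depend on $q$, on the face entered, and on a finite \emph{mark} belonging to the new tile's type.
\end{itemize}
To \emph{hold} a neighbor is to wait for a strong glue $h_q^+$. Every face of every worker has $h_q^-$ on. The hold is \emph{undone} by setting $h_q^+$ off. A face will make at most one hold per line of the program, so it suffices to set $h_q^+$ off for all states of that line. We call the glues $m_q^-$ and $h_q^-$ \emph{listeners}.

A subscript $q$ means that each use of an operation in the program has its own labels and tile types. An awaited glue without such a subscript is awaited in only one state per tile type. A program therefore defines a finite tileset.

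\paragraph{Plugs and Cleaning.}
A \emph{plug} is a tile without signals that has two glues on one face, its \emph{base}. To \emph{clean} a glue $x$, the token sets $x$ on, waits for $y_q^-$ on the same face, and then sets $x$ off. The plug for this operation carries $y_q^+$ and the complement of $x$.

The plug can attach only when the cell in front of the face is vacant. It covers the face until $x$ is really off, and then falls away unchanged. So cleaning certifies that the cell was vacant, and afterwards $x$ is never shown.

A \emph{peg} is a plug with base glues $t_q^+,y_q^+$ and with a \emph{guide glue} $n_q^-$ on its four side faces. A worker \emph{offers} a peg by setting $t_q^-,y_q^-$ on. It \emph{withdraws} the peg by setting $t_q^-$ off and then cleaning an otherwise unused glue on that face.

\paragraph{Adding a Tile.}
A worker is added at a vacant cell by two perpendicular neighbors of the cell, the \emph{requester} and the \emph{guide}. The guide is a peg, or a worker that sets $n_q^-$ on toward the cell. The requester waits for a \emph{request glue} $a_q^-$. The new worker has $a_q^+$ and $n_q^+$ on perpendicular faces, so its orientation is forced. The token enters it, makes it hold a neighbor, and sets these two glues off. Any peg is then withdrawn. The state $q$ fixes the directions of the requester and the guide. An unused worker shows only its two $+$ glues and its listeners.

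A lone worker has no neighbor to offer a peg. It uses an \emph{elbow}, which is a plug with a second signal-free tile bound permanently to one side by a private strong glue. The second tile carries the guide glues on its four side faces. The worker offers the elbow on one face and makes its request on all four adjacent faces. Exactly one request is answered, and the next state records which.

\paragraph{Dropping and Releasing.}
To \emph{drop} a piece of a machine, we use an adjacent worker that stays, the \emph{anchor}.
\begin{enumerate}
\item The anchor holds the piece. All other holds between the piece and the rest are undone.
\item The anchor sets $z_q^-$ on, and the facing tile of the piece waits for $z_q^+$.
\item The token returns to the anchor, undoes its hold, and cleans $z_q^-$.
\end{enumerate}
Neither end of the $z_q$ bond is set off before the split, so the cut has strength below 2 only when all other bonds across it are gone. The token proceeds only after the piece has left. A dropped piece is \emph{spent}.

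To \emph{release} a piece we do the same with the signs exchanged. The piece has $u_q^-$, and the anchor has $u_q^+$, which it cleans.

\paragraph{Legal Runs.}
The run of a program is \emph{legal} if it satisfies these conditions.
\begin{enumerate}
\item[(L1)] No state occurs twice on the same tile.
\item[(L2)] Moves and holds are directed only at workers that are present.
\item[(L3)] The holds not yet undone connect the machine, except for a piece that has just attached or is being detached.
\item[(L4)] No tile is detached before its requester.
\item[(L5)] The workers of the machine leave a path to every cell where a worker or plug is awaited.
\end{enumerate}

\section{3D Shape Replication With Junk Size 1}\label{sec:rep}

\begin{theorem}\label{thm:main}
At temperature 2, the STAM$^R$ has a universal shape replicator $R$ that (1) takes uniformly covered inputs, (2) has junk size 1, and (3) finitely completes.
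\end{theorem}

The theorem follows from two more precise statements about the same tileset and a fixed polynomial $P$. In both, the system starts with $m\ge1$ inputs of at most $n$ tiles each. It also has the same finite number of copies of each tile of $R$, at least $mP(n)$.

\begin{lemma}\label{lem:finite}
Every assembly sequence is finite, and no supertile ever has more than $P(n)$ tiles.
\end{lemma}

\begin{lemma}\label{lem:outcome}
Every maximal assembly sequence replaces each input by two terminal assemblies of its shape. Every other supertile in the final state is a single tile or a non-terminal assembly of at most three tiles.
\end{lemma}

We first describe the intended behavior of the system. Section~\ref{sec:correct} shows that nothing else can happen.

\subsection{Inputs and the creation of builders}

There is one type of \emph{shape tile} for each neighborhood, and its mark is that neighborhood. In an input, an exposed face has only the glue $g^-$ on. An internal face has strong glues $\lambda^+,\lambda^-,\omega^-$ on. The $\lambda$ bonds count as holds. Each tile may have any rotation that fits its neighborhood.

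A shape tile \emph{wakes} when one of its glues $g^-$ or $\omega^-$ binds. It then sets on
\begin{itemize}
\item $\rho^-$ on all six faces,
\item $\kappa_1^-$, $\kappa_2^-$ and the listeners on its exposed faces, and
\item $\omega^+$ on its internal faces.
\end{itemize}
When $\omega^+$ binds, it sets itself off and sets on the listeners of its face. Once one tile wakes, the whole input eventually does, and its tiles serve as workers. To undo a link between shape tiles, the token crosses it in both directions and sets $\lambda^+$ off on each side. It can do so only after both $\omega^+$ glues of the link have bound.

A \emph{spore} is an L-shaped machine of three tiles. A free tile $X$ starts in the initial state of its program and adds a tile $M$, using an elbow. Then $M$ requests a tile $Y$ at a right angle, guided by a peg that $X$ offers in the inner corner. There are two kinds of spore. On its inner face, $Y$ sets on $g^+$ in the first kind and $\rho^+$ in the second. In both kinds, $X$ then waits for $g^+$ on its inner face.

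When a spore attaches to two faces of a shape tile, $X$ holds that tile. The token sets off the inner glue of $Y$ and the glue $g^-$ that faces $X$. Its states on the shape tile record the face entered, so different spores use different states there. It releases the shape tile with anchor $X$, cleans the $g^+$ of $X$, and drops $X$ with anchor $M$. The machine $M,Y$ is now a \emph{builder}, and we call the event a \emph{birth}.

Each birth uses up the $g^-$ of exactly one face. Let $f(s)\le 6|s|$ be the number of exposed faces of a shape $s$, including those in enclosed cavities.

\subsection{Printing and erasing}

The two spore programs, moving the bar, printing, erasing an input, and erasing anything else all use disjoint sets of states.

\subsubsection{The Bar and the Board}

\emph{Line} $(j,k)$ is the set of cells $(x,j,k)$ with $x\ge0$. ``Behind'' means in direction $-y$, and ``above'' means in direction $+z$.

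A builder has a \emph{bar} $b_0,\dots,b_\ell$ at the start of some line, initially $M,Y$. The marks of the bar store a configuration of a Turing machine. A \emph{pass} moves the bar to a neighboring line and performs a step of that machine.
\begin{enumerate}
\item For $i=0,\dots,\ell$, add $b_i'$ beside $b_i$, with requester $b_i$ and guide $b_{i-1}'$. For $i=0$ the guide is a peg offered by $b_1$. The new tile holds $b_i$ and $b'_{i-1}$. Its mark is computed from those of $b_{i-1},b_i,b_{i+1}$.
\item If more tape is needed, $b'_\ell$ requests $b'_{\ell+1}$, guided by a peg offered by $b_\ell$.
\item Walk back, and drop $b_0,\dots,b_\ell$ in order, with anchors $b_0',\dots,b_\ell'$.
\end{enumerate}
Every horizontal pass will have free space above it, and every vertical pass will have free space behind it. To compute without travelling, the bar shuttles between two free lines. To \emph{dissolve}, it drops its tiles in order, each anchored by the next, and halts on the last one.

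Between two passes the token may run one \emph{script}. It walks to a bar tile chosen by the Turing machine. It performs a bounded sequence of operations nearby, or along a path indicated by marks, and returns with the result. Each script does at most one addition or detachment.

Work is divided into \emph{jobs}. A job uses a box $[0,N]^3$ and a bar of at least $N+2$ tiles. It begins by building a \emph{board} $\{-1\}\times[-2,N+2]^2$ along a zig-zag path. When a pass enters a line without a board tile, $b_0'$ requests one. The previous board tile is the guide, and the new tile holds it. The first board tile is guided by a peg offered by $b_0$. In every pass, $b'_0$ holds its board tile before the old bar is dropped. At the end of the job the bar retraces the path and drops each board tile, anchored by its predecessor, or by $b_0$ for the first one.

A \emph{blueprint} is a connected set $Z\subseteq[0,N]\times[1,N]\times[0,N]$ containing $(0,1,0)$. Each of its cells is assigned a mark and some glues to be set on, from fixed finite lists. A job prints a blueprint, uses it, and erases what is left. While the blueprint is in use, the bar rests in line $(0,0)$ and the token reaches the tiles it needs along marked paths.

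\emph{Row} $(j,k)$ is the part $0\le x\le N$ of line $(j,k)$. It is \emph{full} if all its cells are occupied and each tile holds its $-x$ neighbor. A full row is thus joined to the board.

\subsubsection{Printing}

For $k=0,\dots,N+1$, and for $j=N,\dots,0$ within each $k$, put the bar in line $(j-1,k)$ and do the following.
\begin{enumerate}
\item[(P1)] If $k\ge1$, let each tile of $Z$ in row $(j,k-1)$ be held by the tile behind it. Remove the other tiles of that row in order of decreasing $x$.
\item[(P2)] If $k\le N$, make row $(j,k)$ full in order of increasing $x$. The requester is the bar tile behind, and the guide is the $-x$ neighbor. Cells outside $Z$ receive \emph{fillers}. A tile of $Z$ also holds all its neighbors in $Z$ that are present.
\end{enumerate}

To remove a filler in (P1), add a \emph{handle} above it, guided by a peg offered by the next bar tile. The handle holds the filler. A later script drops the two together, with the bar as anchor. The binding of the handle's $z^+$ also starts a second token on the handle. That token cleans $z^+$, drops the filler, and halts. No plug enters the filler's cell, so nothing is sealed into a cavity of $Z$.

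To produce a free object, we print it in the region $x\ge1$ on top of a \emph{pedestal}. This is a path from $(0,1,0)$ that touches the object in just one horizontal face. We release the object across that face and erase the pedestal.

\subsubsection{Erasing}

A printed blueprint may have an attached \emph{catch}, whose shape the builder does not know. It is an input, or a ruler or stopper as defined in Section~\ref{sec:trap}. The builder knows which, and the following conditions will hold.
\begin{itemize}
\item The catch lies in $[1,N-1]^3$ and is held from below by a tile of $Z$.
\item Its faces that touch $Z$ all point in direction $-y$ or $-z$.
\item Its marks give the neighborhoods of its tiles.
\item All its faces have $\rho^-$ if it is an input, and a glue $\sigma^-$ otherwise.
\end{itemize}

For $k=N+1,\dots,0$, and for $j=0,\dots,N$ within each $k$, put the bar in line $(j-1,k)$ and do the following. Steps that refer to rows outside the box are skipped.
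\begin{enumerate}
\item[(E1)] Let each tile of row $(j,k-1)$ that is joined by a hold to the tile above it be held by the tile behind it.
\item[(E2)] With the bar temporarily above row $(j,k)$, clean the $\kappa$ glues on the $-y$ faces of the catch tiles in that row. Then drop the row in order of decreasing $x$, with the bar as anchor.
\item[(E3)] Make row $(j,k-1)$ full. For $j=0$ it is empty, and we use (P2) from line $(-1,k-1)$. For $j\ge1$, proceed in three stages.
\begin{enumerate}
\item Test each cell with $x\ge1$ that is not in $Z$.
\item Clean the $\kappa$ glues that face its vacant cells from this row or from the row behind.
\item In order of increasing $x$, add fillers and make the holds. A filler is requested by the tile behind it and guided by its $-x$ neighbor.
\end{enumerate}
\end{enumerate}

To \emph{test} a cell $p$, the tile behind $p$ offers a peg, and the bar passes to line $(j,k)$. The request for the new bar tile above $p$ can be answered by either of two types. One is guided by the peg. The other is guided by $\rho^-$ or $\sigma^-$, whichever the catch has. Exactly one can attach, and its mark says whether $p$ belongs to the catch.

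If it does, the token enters that tile from above and from behind, returning each time through the face entered. The two faces determine the tile's orientation, which is written on the tape with its mark. The bar then passes back and the peg is withdrawn. If the offer was unanswered, its glue $t_q^-$ is merely set off.

\begin{lemma}\label{lem:print}
A job is legal and uses a number of tiles polynomial in $N$ and the length of the bar. Erasing writes the shape of the catch on the tape and drops every tile singly. Moreover:
\begin{enumerate}
\item[(a)] no spent tile shows $\kappa$ glues on two perpendicular faces;
\item[(b)] a builder extends at least two layers beyond each tile of its catch in all six directions.
\end{enumerate}
\end{lemma}

\begin{proof}
A state records the line of the program, the parity of the pass, and the token's position relative to the cell being treated. A bar tile lives for two passes, and each script is applied at most once to each cell during a job. This gives (L1). There are $O(N^3)$ scripts, and each is located in polynomial time, which gives the bound on tiles.

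The contents and orientations of full rows are on the tape. Their marks reveal which of their catch tiles have a neighbor below. So (E1) and the undoing of holds are directed at tiles that are present, and (L2) follows.

Consider (L3) for printing. Holds between tiles of $Z$ are not undone. Until $Z$ is complete, every component of its printed part contains a tile with a missing neighbor in $Z$. That tile lies in a full row, or it lies in row $(j,k-1)$ and is held by the full row behind. Once $Z$ is complete, $(0,1,0)$ joins it to the board. Fillers are removed from the far end of their row, so those remaining stay connected.

For erasing, every remaining component of $Z$ and the catch contains $(0,1,0)$ or a tile that was joined to a dropped tile. Such a tile lies in a full row, lies in the remaining initial part of row $(j,k)$, or was held in (E1). In the last case its own row becomes full before the row behind it is dropped.

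The requesters are bar tiles, which are dropped before the tiles they request, and the tiles behind fillers in (E3), which are dropped one row earlier. This gives (L4). Each cell of the box where a tile is awaited has an empty column above it, and the board is reachable from direction $-x$. With the free space around passes, this gives (L5).

A face of a catch tile that points in direction $\pm x$ or $+y$ and carries $\kappa$ glues borders a vacant cell, so it is cleaned in (E3). The $-y$ face is cleaned in (E2). Only the top and bottom remain, which proves (a). The dimensions of the board and the bar give (b).
\end{proof}

\subsection{Rulers and traps}\label{sec:trap}

A \emph{level} is a number $L=2\cdot10^{4i}$ with $i\ge0$. The \emph{offsets} of level $L$ are the integer triples $(L,d,e)$ with $-L<d\le L$ and $-L\le e\le2L$. No two offsets are related by a rotation about the vertical axis. The \emph{width} of a shape is the largest $\ell_\infty$ distance between two of its cells.

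\subsubsection{Rulers}

The \emph{ruler} with offset $(L,d,e)$ has a first \emph{foot} at $(0,0,0)$ and a second at $(L,d,e)$. A vertical leg rises from each foot to height $3L$. At that height a bridge runs from $(0,0)$ to $(L,0)$ and on to $(L,d)$. One more tile, the \emph{tooth}, is at $(-1,0,3L)$.

The bottom face of a foot is its \emph{sole}. Sole $i$ has $\rho^+$ and $r_i^-$ on. All faces have $\sigma^-$ on. The ruler is printed with its pedestal under the first sole.

When $\rho^+$ binds on the second sole, it sets itself off. When it binds on the first sole, it sets on $\kappa_2^-$ on that sole and $\kappa_1^-$ on the $-x$ face of that foot. So a ruler that attaches to two shape tiles falls off again, and we then call it \emph{triggered}. A ruler or spore attached to shape tiles is a \emph{visitor}. A visitor leaves without help from any other tile.

\begin{lemma}\label{lem:ruler}
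If an awake input has width at least $2L$, some untriggered ruler of level $L$ can attach to it. No ruler of level $L$ can attach to an input of width less than $L$, or to a part of one.
\end{lemma}

\begin{proof}
The second claim follows from the distance between the feet. For the first, let $a$ be a cell of the input maximizing $x+y+z$. By connectivity, some cell $b$ has $\ell_\infty$ distance exactly $L$ from $a$. After a cyclic permutation of the axes, $|b_x-a_x|=L$.

Let $b'$ be the highest cell in the column of $b$. Then $b'_z-a_z\ge-L$, and the choice of $a$ gives $b'_z-a_z\le2L$. So $b'-a$ is an offset of level $L$ rotated about the vertical axis. Lower the corresponding ruler onto $a$ and $b'$. Its legs descend through empty columns. On its bridge and tooth, $x+y+z$ exceeds the value at $a$ by at least $3L+1-2L>0$, so these never meet the input.
\end{proof}

The \emph{jig} for an offset consists of two vertical posts, joined below, whose tops differ by that offset. The token sets $r_2^+$ on at the second top and waits for $r_1^+$ at the first. A ruler attaches if and only if it has that offset, whether or not it is triggered.

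A \emph{stopper} is a single printed tile with $\kappa_1^-$ on its bottom face, $\kappa_2^-$ on a side face, and $\sigma^-$ on all faces.

\subsubsection{Traps}

The \emph{trap} of level $L$ is a solid block containing a \emph{chamber}, whose only opening is a horizontal \emph{neck}. The neck has a square cross-section of side $W=10L$. From its mouth on the $+x$ face of the block it runs $400W$ to a right-angle bend, and then $200W$ to the chamber.

Take coordinates centered at a cell of the chamber, the \emph{key cell}. The floor consists of the cells with
\[
z\le0\ \text{ for } y<0,\qquad z\le-1\ \text{ for } 0\le y<3L,\qquad z\le-2\ \text{ for } y\ge3L .
\]
The walls and ceiling are more than $3001L$ from the key cell. The block has side $O(L)$.

The \emph{hook} consists of two glues facing the key cell: $\kappa_2^+$ on the tile behind it and $\kappa_1^+$ on the tile below it. After printing, the token sets on the former and waits for the latter.

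\begin{lemma}\label{lem:trap}
\begin{enumerate}
\item[(a)] A supertile that attaches to the hook has Euclidean diameter less than $3000L$. It lies in the chamber, touches only the floor, and reaches at most one layer below the key cell.
\item[(b)] Stoppers, awake inputs of width less than $2L$, and triggered rulers of level $L$ can attach. No other ruler can.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every point of the neck is within $W$ of its center line. Consider the first moment at which a point $p$ of the moving supertile reaches the cross-section $100W$ past the bend. Suppose the supertile has a point at distance at least $150W$ from $p$. Follow a path within the supertile from $p$ until it first reaches that distance, at a point $p''$.

This path is too close to $p$ to reach the mouth, and it does not go beyond the cross-section. So it passes through a point $p'$ within $W$ of the bend, and $p''$ is at least $100W$ along the outer arm. The points $p,p',p''$ are therefore within $W$ of the vertices of a right triangle with legs of length at least $100W$. Every altitude of this triangle exceeds $70W$.

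At some earlier moment $p$ was halfway along the outer arm. The path stays within $150W$ of $p$, so it then lay entirely in that straight arm. Hence $p,p',p''$ are within $W$ of a line. By rigidity, the vertices of the triangle are within $2W$ of a line, which forces an altitude of at most $4W$. This is a contradiction.

So the diameter is less than $300W=3000L$. The other claims follow from the dimensions of the chamber.

(b) Each listed object fits in a cube of side $W$, so it can be translated through the neck and lowered into place. For an input, put into the key cell a cell that has least $y$ within the lowest layer.

For a triggered ruler, the glues force the orientation. Its first leg lies on the floor in direction $+y$, its second leg is at height equal to its level, and its tooth points down. If the level is $L$, the tooth occupies the vacant cell $(0,3L,-1)$. If the level is smaller, the tooth hits the floor. If the level is larger, the first leg is longer than $3000L$, contrary to (a). An untriggered ruler shows no $\kappa$ glues.
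\end{proof}

When something attaches to a trap or jig, the builder holds it from below, sets its own two attachment glues off, and reads the mark of the held tile. The floor of a trap descends in direction $+y$, and a jig touches only the soles. So the conditions on a catch are met.

\subsubsection{The Program of a Builder}

A builder starts at level $L=2$ and does the following.
\begin{enumerate}
\item Print and release one ruler for each offset of level $L$.
\item Print the trap of level $L$, wait for a catch, and erase both.
\item For each offset of level $L$, except that of a ruler caught in step 2, print its jig, wait for a ruler, and erase both.
\item Continue according to the catch of step 2.
\begin{itemize}
\item If it was a ruler, replace $L$ by $10^4L$ and return to step 1.
\item If it was an input of shape $s$, print and release two \emph{copies} of $s$, with no extra glues, and $f(s)-1$ stoppers. Then dissolve.
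\item If it was a stopper, dissolve.
\end{itemize}
\end{enumerate}
The rulers that a builder catches need not be the ones it released. The tileset $R$ consists of the shape tiles and all tiles used by these programs.

\subsection{Proof of correctness}\label{sec:correct}

\begin{lemma}\label{lem:safe}
In every assembly sequence, every bond and every split is one of those described above. In particular, tokens follow their programs, and no supertile contains tiles of two inputs.
\end{lemma}

\begin{proof}
We use induction on the length of the sequence.

\emph{Splits.} Call a bond a \emph{ballast} if it is a $y$, $z$ or $u$ bond, or the $\rho$ bond of a first foot. Neither end of a ballast is set off while the bond exists. Every other bond is set off at one end at most. By (L3) and the definitions of the operations, this happens only when its tiles are also joined by bonds that have not been set off. These are strong bonds, ballasts, or the pair of weak bonds by which something has just attached.

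So binding graphs stay connected, and a cut of strength less than 2 is a single ballast. When a split occurs, each other bond that crossed the cut is gone, and therefore the end that was set off is really off.

\emph{Shown glues.} The end that is set off is always the $+$ end, except in bonds to plugs and in the $g$ bond of a spore's tile $X$. The $+$ glue of a move or hold faces a worker, by (L2), and binds before the token proceeds. The glues $\omega^+$ bind before their link is undone. Apart from the private glue of an unfinished elbow, the following are thus the only $+$ glues ever shown.
\begin{center}
\begin{tabular}{ll}
\hline
Supertile & $+$ glues it may show\\
\hline
unused worker & $a_q^+$, and one of $n_q^+,\rho^+,\sigma^+$\\
free plug or elbow & those of its base\\
unused spore & $g^+$, and $g^+$ or $\rho^+$, facing one cell\\
spore that has just left a shape tile & $g^+,u_q^+$ on one face\\
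free ruler & $\rho^+$ on its soles\\
builder printing or erasing a ruler & $\rho^+$ on one sole\\
builder that has just released an object & one $u_q^+$\\
builder waiting at a trap or jig & $\kappa_1^+,\kappa_2^+$, or $r_1^+,r_2^+$\\
spent piece & one $z_q^+$, and $\rho^+$ if it was a foot\\
\hline
\end{tabular}
\end{center}
In particular, a supertile containing a tile of an input shows no $+$ glue other than $z_q^+$. A $+$ glue that is on but not shown faces either its intended partner or a face without its complement on. So no unintended bond forms inside a supertile. It remains to examine attachments, each of which needs two weak bonds.

\emph{Plugs.} A guide glue on a free peg or elbow matches only an unused worker, which it meets in just one face. So a plug attaches only by both its base glues. This happens at a current cleaning or offer. It can also happen at an unanswered offer on a spent tile. That offer fires no signal and has been set off, so the peg leaves again.

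\emph{Unused workers.} Their listeners match nothing that is shown, so both their $+$ glues must bind. By (L4), an answered request stays covered until the requester is spent. The only tiles that can then lie diagonally to the requester belong to visitors or to plugs on visitors. Visitors occur only on shape tiles, which make requests only during erasing, and visitors have no guide glues from erasing. The unanswered requests of a lone worker have no guide once the elbow is withdrawn. So a worker attaches only at a current request.

There it uses the intended guide. Older guide glues with the same label point in the same direction, and older pegs with that label have been withdrawn. Rulers and spores from elsewhere carry guide labels that are not in use while they are present. In a test, the only catch tile perpendicular to the requester is the one being tested.

\emph{Spores.} The $-$ glues of a spore match only plugs and unused workers. An unused spore therefore attaches by both its inner faces to one shape tile, as intended. A spore that has just left cannot attach again, because no face shows both $g^-$ and $u_q^-$.

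Only the labels $\rho,\kappa,r,u,z$ remain.

\emph{One $+$ glue on each supertile.} A builder that shows $\kappa^+$, $r^+$ or $u^+$ shows no $-$ glue with any of these five labels, so it is not involved. Suppose one supertile uses $z_q^+$. Since $z_q^-$ is cleaned, the other is a machine in the middle of a drop with label $q$, and it must use $\rho^+$. That machine is not erasing an input. So the spent piece, having label $q$, is not a shape tile and shows no $\rho^-$. Finally, they cannot both use $\rho^+$, because a supertile that shows $\rho^-$ contains a tile of an input and shows no $\rho^+$.

\emph{Both $+$ glues on one supertile.} There are four cases.
\begin{itemize}
\item A spent foot needs a partner that shows $\rho^-$ and its own $z_q^-$. The partner would be erasing an input, but the label $q$ belongs to erasing a ruler.
\item An untriggered ruler attaches to two shape tiles, as intended.
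\item A jig needs $r_1^-$ and $r_2^-$. A first sole is covered during printing, during a visit, and in a jig. In a trap it is uncovered only after the second foot, which is higher, has been dropped. So the partner is a free ruler.
\item A hook needs $\kappa_1^-$ and $\kappa_2^-$ on perpendicular faces of one tile. Lemma~\ref{lem:print}(a) excludes spent tiles. Lemmas~\ref{lem:print}(b) and~\ref{lem:trap}(a) exclude the catch of another builder. A visiting ruler, or a stopper on its pedestal, has one of the two faces covered. So the partner is a free stopper, a free ruler, or an uncaught input, possibly with visitors. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:finite}]
There are at most $6nm$ births. A builder leaves level $L$ for the next only after catching a triggered ruler of level $L$, which requires $L\le n$ by Lemma~\ref{lem:ruler}. So all levels are at most $10^4n$. Each builder performs $O(n^2)$ jobs with $N=O(n)$, and by Lemma~\ref{lem:print} it uses polynomially many tiles.

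A supertile consists of at most one builder, tiles of at most one input, at most one visitor per face of that input, and at most one plug or elbow per face. Choose $P(n)$ to bound its size and to exceed $6n$ times the number of tiles used by one builder.

Each signal takes effect at most once. Each worker, spore, input and stopper attaches a bounded number of times as the object of an operation, and each ruler attaches at most twice. A plug leaves only after a signal turns off a glue to which it is bound. So there are finitely many attachments, and hence finitely many steps.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:outcome}]
Consider a reachable state in which no step is possible. No signals are pending, and all visitors have left. Each tile type used to make a spore is needed at most once per spore, and the counts are equal. So all spores and elbows are complete. By the choice of $P$, spores of both kinds remain, and builders lack no tiles. By Lemma~\ref{lem:safe} and (L5), every builder has dissolved or is waiting at a trap or jig.

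Fix an offset. The number of free rulers with that offset equals the number of builders that have released one and not yet caught one. A builder waiting at a jig would therefore have a ruler to catch. So all remaining builders are waiting at traps. Let $B$ be their number, and let $T$ be the number of free stoppers.

No spent shape tile shows $g^-$, since a spore of the second kind could attach to it. A caught input of shape $s$ has thus caused exactly $f(s)$ births. It has also ended one builder and produced $f(s)-1$ stoppers. Each caught stopper has ended one builder. Therefore
\begin{equation}\label{eq:count}
B-T=\text{the number of births on inputs that have not been caught.}
\end{equation}

Suppose some input has not been caught. It has had a birth. Otherwise a spore of the first kind could attach to the $+x$ and $+y$ faces of a cell that maximizes $x$ and then $y$. So the input is awake, and $B\ge1$ by~\eqref{eq:count}.

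Let $L$ be the level of a waiting builder. If the input has width less than $2L$, it can enter the trap by Lemma~\ref{lem:trap}. Otherwise take the offset given by Lemma~\ref{lem:ruler}. A free ruler with that offset exists. If it is untriggered it can attach to the input, and if it is triggered it can enter the trap. In every case a step is possible, which is a contradiction.

So every input has been caught, and $B=T$. A stopper can enter any trap, so $B=T=0$. There are then no free rulers either. Each input has yielded two copies, which are terminal by Lemma~\ref{lem:safe}. Everything else is a single tile, an elbow or an unused spore. Elbows and unused spores can attach to producible supertiles, so they are not terminal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inputs are uniformly covered, and Lemmas~\ref{lem:finite} and~\ref{lem:outcome} give finite completion.

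Now take the infinite system of Definition~\ref{def:rep}, and let $n$ be the size of the largest shape in $S$. Any finite assembly sequence of this system is also one of a finite system to which the two lemmas apply. We may include as many further inputs of each shape as we like. So no producible assembly has more than $P(n)$ tiles, and the sequence can be continued to yield two copies for each of arbitrarily many inputs. A terminal assembly that occurs in the sequence survives to the final state. It is therefore a copy or a single tile.
\end{proof}

\section{Beyond Shape Replication}\label{sec:beyond}

After step 2, a builder has the whole input shape on its tape. The proof uses nothing about the copies except that they can be printed. We may therefore replace them by any computable finite list of shapes depending on the input, such as a scaled copy or a mirror image. This gives the computable transformations proposed in~\cite{AHP} with junk size 1. The polynomial $P$ is then replaced by a computable function.

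Three stronger statements remain unproved. First, we do not know whether Theorem~\ref{thm:main} holds at temperature 1. Our method needs temperature 2 for ballast bonds, and also to keep one ruler from joining two inputs. Second, our fuel bound is polynomial, and we do not know whether $O(|s|)$ tiles per copy suffice for every shape $s$. Third, rulers and inputs must rotate to fit one another and the traps. We therefore do not claim the theorem for the STAM without rotation.

\end{document}
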